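\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\Ryser}{Ryser}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}{Problem}

\title{A short proof of the Ryser-type bounds for $t$-intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many vertices are needed to cover an $r$-partite $r$-uniform hypergraph whose edges pairwise share at least $t$ vertices? Bishnoi, Das, Morris and Szab\'o answered this question for $r\le 3t-1$. They also gave a piecewise linear upper bound that confirms the conjectured bound of $r-t$ up to $r\approx 36t/7$, with eight exceptions.

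We give a short, self-contained proof of their theorem, with slightly better additive constants. A single counting lemma replaces most of their cover constructions, and their two hardest ranges follow from one inequality. The improved constants remove all eight exceptions. With one further application of the Cauchy--Schwarz inequality, we extend the bound $r-t$ to all $t<r\le(11t-3)/2$ when $t\ge 6$.
\end{abstract}

\section{Introduction}

Let $1\le t\le r$ be integers. An \emph{$(r,t)$-graph} is a hypergraph whose vertices are divided into $r$ \emph{parts}, such that each edge consists of one vertex from each part and any two edges have at least $t$ vertices in common. A \emph{cover} of a hypergraph $\cH$ is a set of vertices meeting all of its edges, and $\tau(\cH)$ is the least size of a cover.

\begin{dfn}
We write $\Ryser(r,t)$ for the largest value of $\tau(\cH)$ among all $(r,t)$-graphs $\cH$.
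\end{dfn}

The notation refers to Ryser's Conjecture (see~\cite{Henderson} and the survey~\cite{DKMS}), whose intersecting case is the inequality $\Ryser(r,1)\le r-1$ for $r\ge2$. Deleting $t-1$ vertices from an edge of an $(r,t)$-graph leaves a cover, so $\Ryser(r,t)\le r-t+1$ always holds. The following conjecture asks for a saving of one vertex over this bound.

\begin{conj}[Bustamante--Stein~\cite{BS}, Kir\'aly--T\'othm\'er\'esz~\cite{KT}]\label{conj:weak}
If $t<r$, then $\Ryser(r,t)\le r-t$.
\end{conj}

A recent preprint~\cite{OpenAI} gives counterexamples with $t=1$ and $r$ large, which adds to the interest of finding the range in which the conjecture does hold. It was verified for $r\le 2t+2$ in~\cite{BS} and for $r\le 4t-1$ in~\cite{KT}. The strongest earlier result that we know of is the following.

\begin{thm}[Bishnoi--Das--Morris--Szab\'o~{\cite[Theorems 1.4 and 1.5]{BDMS}}]\label{thm:BDMS}
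We have
\[
\Ryser(r,t)\le
\begin{cases}
\floor*{\frac{r-t}{2}}+1 & \text{if } t\le r\le 3t-1,\\[2pt]
2r-5t+2 & \text{if } 3t\le r\le \frac{26t}{7},\\[2pt]
\floor*{\frac{9r-14t}{8}}+2 & \text{if } \frac{26t}{7}\le r\le 5t-2,\\[2pt]
\floor*{\frac{15r-44t}{8}}+3 & \text{if } 5t-1\le r\le \frac{52t-13}{9},
\end{cases}
\]
with equality in the first case.
\end{thm}

From this, Conjecture~\ref{conj:weak} is deduced in~\cite{BDMS} for $r\le(36t-17)/7$, apart from eight pairs $(r,t)$. DeBiasio, Kamel, McCourt and Sheats~\cite[Section 8.4]{DKMS} gave another proof of the first case. We know of no other proof of the remaining cases.

\subsection{Our results}

We obtain the upper bounds of Theorem~\ref{thm:BDMS} from a slightly stronger statement.

\begin{thm}\label{thm:main}
Let $\cH$ be an $(r,t)$-graph with $\tau(\cH)>\frac{r-t}{2}+1$. Then
\begin{enumerate}[\upshape(i)]
\item $\tau(\cH)\le 2r-5t+2$, and
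\item $8\tau(\cH)\le\max\{9r-14t+12,\ 15r-44t+18\}$.
\end{enumerate}
\end{thm}

The outline of the proof is due to Bishnoi, Das, Morris and Szab\'o. One starts with two edges of smallest intersection, finds a third that avoids most of the first, and builds a small cover out of the three. We simplify this in two ways.

First, the covers in~\cite{BDMS} come from optimising a sum of degrees, which leads to two constructions for a pair of edges and four for a triple. We use one construction (Lemma~\ref{lem:cover}) for any number of edges, supplemented only by a direct count for two edges that are close together.

Second, the third edge in~\cite{BDMS} is chosen using two rounded functions of $r$ and $t$, and the third and fourth ranges each need their own choice and their own estimates. We choose it using a single integer, defined in terms of the amount by which $\tau(\cH)$ falls short of $r-t+1$. Both ranges are then handled at once, with no rounding.

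Theorem~\ref{thm:main} gives Conjecture~\ref{conj:weak} whenever $r\le 6t-5$ and $7r\le 36t-11$. This includes the eight pairs left open in~\cite{BDMS}, namely $(12,3)$, $(13,3)$, $(16,4)$, $(17,4)$, $(18,4)$, $(22,5)$, $(23,5)$ and $(28,6)$. A short additional argument, not needed for Theorem~\ref{thm:BDMS}, raises the constant $36/7$ to $11/2$.

\begin{thm}\label{thm:range}
If $t<r\le\min\left\{6t-5,\ \frac{11t-3}{2}\right\}$, then $\Ryser(r,t)\le r-t$.
\end{thm}

For $t\ge6$, the condition $r\le 6t-5$ follows from $r\le(11t-3)/2$, as $r$ is an integer.

\paragraph{Organisation of the paper.}
Section~\ref{sec:lower} recalls the construction that gives equality in Theorem~\ref{thm:BDMS}. The upper bounds are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:range} in Section~\ref{sec:range}. We close with open problems in Section~\ref{sec:open}. None of the proofs relies on an outside result.

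\section{Proofs of the main results}

\subsection{Lower bound construction}\label{sec:lower}

This example is taken from~\cite{BDMS}. Let $\ell=\floor{(r-t)/2}$, and let $L$ consist of one vertex from each part. For each $\ell$-subset $S$ of $L$, form an edge from $L$ by replacing every vertex of $S$ with a new vertex of the same part, used in no other edge. Any two edges share at least $r-2\ell\ge t$ vertices.

In a cover, a new vertex can be exchanged for a vertex of $L$ in the same edge, so some smallest cover is a subset of $L$. A set of at most $\ell$ vertices of $L$ is contained in some $S$, and hence misses an edge. Thus
\begin{equation}\label{eq:lower}
\Ryser(r,t)\ge\floor*{\frac{r-t}{2}}+1 .
\end{equation}

\subsection{Upper bounds}\label{sec:upper}

From now on $\cH$ is an $(r,t)$-graph, $\tau=\tau(\cH)$, and
\[
d=r-t+1-\tau\ge 0
\]
is the saving over the trivial bound. We begin with the cover construction. Particular covers of this shape, for two and three edges, appear in~\cite{KT} and~\cite{BDMS}.

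\begin{lem}\label{lem:cover}
Let $e_1,\dots,e_k$ be edges and let $J$ be a set of $r-kt+1$ parts. Let $C$ consist of those vertices of $e_1\cup\dots\cup e_k$ that belong to at least two of the $e_i$ or lie in a part from $J$. Then $C$ is a cover.
\end{lem}

\begin{proof}
If an edge $f$ misses $C$, then the sets $f\cap e_1,\dots,f\cap e_k$ are pairwise disjoint and avoid the parts in $J$. Each has size at least $t$, but $f$ has only $kt-1$ vertices outside these parts.
\end{proof}

The case $k=2$ leads to a gap in the possible distances between edges, as in~\cite[Corollary 2.6]{BDMS}.

\begin{cor}\label{cor:two}
If two edges differ in exactly $\delta$ parts, then $\delta\le 2d$ or $\delta\ge 3t-1-d$.
\end{cor}

\begin{proof}
Call the edges $e$ and $e'$. If $\delta\ge 2t-1$, apply Lemma~\ref{lem:cover} with a set $J$ that includes the $r-\delta$ parts where they agree. This gives $\tau\le 2(r-2t+1)-(r-\delta)$, that is, $\delta\ge 3t-1-d$.

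Now let $\delta\le 2t-2$. Every edge agrees with one of $e$ and $e'$ in at most $\floor{\delta/2}$ of the parts where they differ, and so contains at least $t-\floor{\delta/2}\ge1$ vertices of $e\cap e'$. Deleting $t-\floor{\delta/2}-1$ vertices from $e\cap e'$ therefore leaves a cover. Its size is at most $r-t+1-\delta/2$, so $\delta\le 2d$.
\end{proof}

The case $k=3$ reads as follows.

\begin{cor}\label{cor:three}
Suppose that $p$ vertices lie in all three of the edges $e_1,e_2,e_3$, and $q$ vertices lie in exactly two. If $p\le r-3t+1$, then
\[
\tau\le\max\bigl\{\,r-3t+1+q,\ \ |e_1\cup e_2\cup e_3|-9t+3\,\bigr\}.
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:cover}, filling $J$ first with the parts where all three edges agree, then with those where exactly two agree, and then with the rest. If no part of the last kind is used, $C$ consists of the $q$ vertices lying in exactly two edges and one further vertex from each part in $J$. Otherwise the edges have three distinct vertices in each of the $3t-1$ parts outside $J$, and $C$ is their union with these $9t-3$ vertices removed.
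\end{proof}

We first check that Theorem~\ref{thm:main} contains the result we set out to reprove.

\begin{proof}[Proof of Theorem~\ref{thm:BDMS}]
If $r\le 3t-1$, then $2r-5t+2\le\frac{r-t}{2}+1$, so by Theorem~\ref{thm:main}(i) no $(r,t)$-graph has $\tau>\frac{r-t}{2}+1$. Together with~\eqref{eq:lower}, this gives the first case with equality.

If $r\ge 3t$, then both bounds on $\tau$ in Theorem~\ref{thm:main} are at least $\frac{r-t}{2}+1$, so they hold for every $(r,t)$-graph. Part (i) is the second case. The maximum in (ii) is attained by its first term for $r\le 5t-1$ and by its second for $r\ge 5t-1$. As $\tau$ is an integer, the last two cases follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $t$ preserves the assumption on $\tau$ and strengthens both conclusions. As $\tau>1$, there are at least two edges, so we may assume that $|e_1\cap e_2|=t$ for some edges $e_1,e_2$. These differ in $r-t$ parts, and the assumption on $\tau$ says that $r-t>2d$. Corollary~\ref{cor:two} thus gives
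\begin{equation}\label{eq:i}
r\ge 4t-1-d,
\end{equation}
which is (i).

For (ii), set
\[
z=d+\max\{1,\ 2r-10t+3\}.
\]
Substituting for $z$ and $d$ shows that (ii) is equivalent to $3z+5d\ge 6t-r-1$. Suppose instead that
\begin{equation}\label{eq:fail}
3z+5d\le 6t-r-2.
\end{equation}
With~\eqref{eq:i}, this yields $3z+4d<2t$, and hence $z+d<t\le r-t$. We can therefore form a set $U$ from $t-z$ vertices of $e_1\cap e_2$ and $z+d$ vertices of $e_1\setminus e_2$. Since $|e_1\setminus U|=\tau-1$, there is an edge $e_3$ with $e_1\cap e_3\subseteq U$.

Let $a$, $b$ and $c$ be the sizes of $(e_1\cap e_2)\setminus e_3$, $(e_1\cap e_3)\setminus e_2$ and $(e_2\cap e_3)\setminus e_1$. In the notation of Corollary~\ref{cor:three}, $p=t-a$ and $q=a+b+c$. The choice of $U$ and the inequality $p+b=|e_1\cap e_3|\ge t$ give
\[
z\le a\le b\le z+d .
\]
The edges $e_2$ and $e_3$ differ in each of the $a+b\ge 2z>2d$ parts where exactly one of them agrees with $e_1$. By Corollary~\ref{cor:two}, then, $t-a+c=|e_2\cap e_3|\le r-3t+1+d$. Using this and then~\eqref{eq:fail}, we get
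\[
q\le 2a+b+r-4t+1+d\le 3z+4d+r-4t+1\le 2t-1-d .
\]
By inclusion--exclusion and the definition of $z$,
\[
|e_1\cup e_2\cup e_3|\le 3r-3t+p\le 3r-2t-z\le r+8t-3-d .
\]
Finally, $p\le t-1-d\le r-3t$ by~\eqref{eq:i}, so Corollary~\ref{cor:three} applies. Both terms of its maximum are at most $r-t-d=\tau-1$, a contradiction.
\end{proof}

\subsection{A wider range for the conjecture}\label{sec:range}

When $d=0$, every $t$-subset of an edge is its exact intersection with some other edge. This was used in~\cite[Theorem 3.6]{BDMS} for strictly $t$-intersecting hypergraphs. We combine it with the two corollaries and a second moment count of the kind used for the Johnson bound~\cite{Johnson}.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Suppose that $\tau=r-t+1$, so that $d=0$. We have $t\ge2$ because $t<6t-5$, and $r\ge4t-1$ by Theorem~\ref{thm:main}(i). Fix an edge $e$. For each $t$-subset $U$ of $e$, the set $e\setminus U$ is too small to be a cover, so we may choose an edge $f_U$ with $f_U\cap e=U$.

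We claim that if $|U\cap U'|=t-1$, then the number $c$ of vertices outside $e$ shared by $f_U$ and $f_{U'}$ is at most $t-1$. These two edges are distinct, so Corollary~\ref{cor:two} gives $t-1+c\le r-3t+1$. The triple $e,f_U,f_{U'}$ therefore has
\[
p=t-1\le r-3t+1\qquad\text{and}\qquad q=c+2\le r-4t+4\le 2t-1,
\]
and its union has $3r-2t-c$ vertices. The first term in Corollary~\ref{cor:three} is at most $r-t$, so we must have $r-t+1\le 3r-11t+3-c$. Thus $c\le 2r-10t+2\le t-1$, as claimed.

Now split $e$ into disjoint sets $K$, $K'$ and $W$ with $|K|=|K'|=t-1$, and put $n=|W|>0$. Let $X$ be the set of vertices outside $e$ in the parts that meet $W$. For $w\in W$, write $g_w=f_{K\cup\{w\}}$ and $h_w=f_{K'\cup\{w\}}$. For $x\in X$, let $\alpha(x)$ and $\beta(x)$ count the $w$ with $x\in g_w$ and with $x\in h_w$, respectively. Each $g_w$ has $n-1$ vertices in $X$, so the claim gives
\[
\sum_{x\in X}\alpha(x)^2=\sum_{w,w'\in W}|g_w\cap g_{w'}\cap X|\le n(n-1)+n(n-1)(t-1)=n^2t-nt .
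\]
The same bound holds for $\beta$.

On the other hand, $g_w$ and $h_{w'}$ differ in every part that meets $K\cup K'$. All their common vertices thus lie in $X$, except for $w$ when $w=w'$. Hence $\sum_{x\in X}\alpha(x)\beta(x)\ge n^2t-n$. The Cauchy--Schwarz inequality now gives $n^2t-n\le n^2t-nt$, contradicting $t\ge 2$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} improves only the additive constants in Theorem~\ref{thm:BDMS}. Both remain far from the conjecture of~\cite{BDMS} that equality holds in~\eqref{eq:lower} for all $t\ge2$. A more modest aim is to replace $11/2$ in Theorem~\ref{thm:range} by an arbitrary constant.

\begin{prob}
Is it true that for every $M$ there is a $t_0$ such that $\Ryser(r,t)\le r-t$ whenever $t\ge t_0$ and $t<r\le Mt$?
\end{prob}

Lemma~\ref{lem:cover} applies to any number of edges, and may be of use here. The difficulty lies in finding many edges whose intersections are all under control, as Corollary~\ref{cor:two} gives less information when $r/t$ is large.

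\end{document}
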